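\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{startA}{Proposition 1.5}
\newtheorem*{startB}{Theorem 1.6}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation and Convention}
\numberwithin{equation}{theorem}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Projan}{Projan}
\title{A short construction of Gorenstein terminal fourfold flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
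\subjclass[2020]{Primary 14E30; Secondary 14J35, 13A30}

\begin{document}

\begin{abstract}
We give a short proof of Takagi's theorem that a flipping contraction $X\to Y$ from a Gorenstein terminal $4$-fold has a flip. We restrict to an anticanonical divisor of $Y$ and extend sections from it directly by the vanishing theorem. No minimal model program, Siu-type extension theorem or general finite generation theorem is used, in any dimension. The proof also shows that the canonical algebra of $Y$ is generated in degree one, so that the flip is the blow-up of $\cO_Y(K_Y)$.
\end{abstract}

\maketitle

\section{Introduction}

A flip exists exactly when a certain canonical algebra is finitely generated, and this is usually deduced from deep results in one dimension less. For Gorenstein terminal $4$-folds such results can be avoided.

\begin{definition}
Let $f\colon X\to Y$ be a projective bimeromorphic morphism of normal algebraic or analytic varieties. It is \emph{small} if its exceptional locus has codimension at least $2$. It is a \emph{flipping contraction} if it is small, $X$ has canonical singularities, $-K_X$ is $f$-ample and the relative Picard number is $1$. Its \emph{flip} is a small projective morphism $f^+\colon X^+\to Y$ such that $X^+$ has canonical singularities and $K_{X^+}$ is $f^+$-ample.
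\end{definition}

We work in the following setting.

\medskip
\noindent $(*)$\quad $f\colon X\to Y$ is a small projective bimeromorphic morphism of normal analytic $4$-folds, $X$ has Gorenstein terminal singularities, and $L:=-K_X$ is $f$-ample. The exceptional locus of $f$ is denoted by $E$.
\medskip

This includes the setting called $(*)$ in \cite{T}. The further conditions imposed there, on the Picard number, on $f(E)$ and on $Y$, will not be needed.

Kawamata \cite{Kaw1} constructed the flip when $X$ is smooth. Kachi \cite{Kac} treated isolated complete intersection singularities, under a hypothesis on $|-2K_Y|$. The general case is due to Takagi.

\begin{theorem}[{\cite[Main Theorem and Corollary 2.2 (2)]{T}}]
Every flipping contraction from a Gorenstein terminal $4$-fold has a flip.
\end{theorem}

Takagi first shows that the pull-back of a general hyperplane section of $Y$ is canonical, using the results of \cite{Kaw2} on deformations of canonical singularities. He extends pluricanonical forms from this $3$-fold by the theorem of Siu, Kawamata and Nakayama (see \cite{Kaw3}). Finite generation on the $3$-fold then comes from the $3$-dimensional minimal model program.

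The theorem is now also a special case of the existence of flips in dimension $4$ \cite{Sh} and in all dimensions \cite{BCHM,HM}; the analytic version is \cite[Theorem 1.14]{F}. Cascini and Lazi\'c \cite{CL} proved finite generation without the minimal model program. These general proofs are inductive. In dimension $4$ they need the minimal model program, or finite generation of adjoint rings, for $3$-dimensional pairs.

We restrict instead to a member of $|-K_Y|$. The proof rests on two statements, given here in the form in which they are used. The first is known, and the second is the main new step.

\begin{startA}
Locally over $Y$, the image $D$ of a general member $C\in|-K_X|$ has Gorenstein terminal singularities, and $C\to D$ is small.
\end{startA}

\begin{startB}
The restriction map $\cO_Y(K_Y)\to(\cO_Y(K_Y)|_D)^{**}$ is surjective.
\end{startB}

From them we obtain Takagi's theorem in a more precise form.

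\begin{main}[see Theorem 2.1 and Corollary 2.2]
In the setting $(*)$, the algebra $\bigoplus_{m\ge0}\cO_Y(mK_Y)$ is generated in degree one. The flip of $f$ exists, it is the blow-up of $\cO_Y(K_Y)$, and $X^+$ is Gorenstein terminal. The same holds for algebraic varieties.
\end{main}

The link between the two statements is that $D$ is locally a double cover of a smooth $3$-fold. The covering involution exchanges $K_Y|_D$ with $-K_Y|_D$, and the algebra of the latter is the section ring of a relatively ample line bundle on $C$. A lemma of Zariski then carries generators from $D$ to $Y$. Apart from resolution of singularities and textbook facts, we quote only the Kawamata--Viehweg vanishing theorem and Reid's description of Gorenstein terminal $3$-fold points.

Several ingredients come from earlier work. The freeness of $|-K_X|$ is due to Kawamata \cite{Kaw1} and Andreatta--Wi\'sniewski \cite{AW}. We include a proof because \cite{AW} is written for algebraic varieties. Proposition 1.5 occurs in the proof of \cite[Theorem 1.3]{T}. The involution is the one used to construct terminal $3$-fold flops \cite{Ko}, and $3$-fold flips are obtained from a Du Val anticanonical divisor in \cite[\S3]{KM1}. The last step in the proof of Theorem 1.6 is Shokurov's saturation argument \cite{Sh,Co}. Our addition is that, when $D$ is Gorenstein terminal, saturation allows one to divide an extendable section by the equation of a Du Val surface. This forces every section to extend.

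\begin{notation}
\leavevmode
\begin{enumerate}
\item We work with complex analytic spaces. Once a point $P\in Y$ is fixed, we shrink $Y$ around $P$ without comment. For $g\colon W\to Y$ proper, $H^i(W,\mathcal F)$ means the stalk $(R^ig_*\mathcal F)_P$.
\item A general section is a general $\CC$-linear combination of a finite set of generators of such a stalk.
\item Smooth surface points count as Du Val points.
\item $\mathcal F^{**}$ is the reflexive hull of $\mathcal F$, and $I^{(m)}$ is the $m$-th symbolic power of a prime ideal $I$.
\end{enumerate}
\end{notation}

\section{Preliminaries}

\begin{theorem}[Kawamata--Viehweg vanishing]\label{kv}
Let $g\colon W\to Y$ be a projective morphism from a complex manifold, $M$ a line bundle on $W$, and $G$ a $\mathbb Q$-divisor with simple normal crossing support. Assume that $M-G$ is $g$-ample, or that it is $g$-nef and $g$ is bimeromorphic onto its image. Then $H^i(W,K_W+M-\lfloor G\rfloor)=0$ for $i>0$.
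\end{theorem}

\begin{proof}
See \cite[Theorem 3.7]{N}.
\end{proof}

In the setting $(*)$, let $p\colon W\to X$ be a resolution. Then $p_*\omega_W=\omega_X$ and $R^ip_*\omega_W=0$ for $i>0$. Hence
\[
H^i(X,tL)=H^i(W,K_W+(t+1)p^*L)=0\qquad(i>0,\ t\ge-1).
\]
For any $C\in|L|$ and $t\ge0$, the restriction sequence therefore shows that
\begin{equation}\label{van}
H^0(X,tL)\to H^0(C,tL)\ \text{is surjective}\quad\text{and}\quad H^1(C,tL)=0.
\end{equation}

\begin{theorem}[Reid]\label{reid}
A Gorenstein terminal $3$-fold $D$ has isolated singularities. At every point $P\in D$ there is $h\in\fm_{D,P}$ such that $(h=0)$ is a Du Val surface germ. In particular $(D,P)$ is isomorphic to a hypersurface germ $x^2=\phi(y,z,w)$.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{R} or \cite[Corollary 5.38]{KM2}.
\end{proof}

\begin{proposition}[after Zariski]\label{zar}
Let $(A,\fm)$ be a local ring of a normal analytic space and $I\subset A$ a prime ideal. If $I^{(m)}=I^m+I^{(m+1)}$ for all $m\ge1$, then $I^{(m)}=I^m$ for all $m\ge1$.
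\end{proposition}

\begin{proof}
By induction, $I^{(m)}=I^m+I^{(n)}$ for all $n\ge m$. The completion $\hat A$ is a domain, since $A$ is normal and excellent. Choose a prime $\fq\subset\hat A$ lying over $I$. Krull's intersection theorem in $\hat A_\fq$ gives $\bigcap_n\fq^{(n)}=0$.

Chevalley's theorem \cite[Ch.~VIII, \S5, Theorem 13]{ZS} says that, in a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection is eventually contained in any given power of the maximal ideal. So for each $k$ we have $I^{(n)}\subset\fq^{(n)}\cap A\subset\fm^k$ when $n\gg0$. Thus $I^{(m)}\subset\bigcap_k(I^m+\fm^k)=I^m$.
\end{proof}

\begin{theorem}[Andreatta--Wi\'sniewski]\label{free}
In the setting $(*)$, the line bundle $L$ is generated by its sections locally over $Y$.
\end{theorem}

\begin{proof}
Fix $P\in Y$. The first step follows \cite[\S3]{AW}.

\emph{Step 1. If $F$ is a $2$-dimensional component of $f^{-1}(P)$, some section of $L$ does not vanish identically on $F$.}

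By blowing up over a subset of $Y$ of codimension at least $2$, we obtain a resolution $W\to Y$ with simple normal crossing exceptional locus $\bigcup G_j$, which factors through a morphism $p\colon W\to X$. There are rational numbers $g_j>0$ such that $-G=-\sum g_jG_j$ is ample over $Y$. Since $f$ is small, each $G_j$ is $p$-exceptional. So $p(G_j)\supset F$ only if $p(G_j)=F$, and this happens for at least one $j$.

Write $K_W=p^*K_X+\sum a_jG_j$ with integers $a_j>0$. After perturbing and rescaling $G$, we have $g_j\le a_j+1$ for all $G_j$ mapping onto $F$, with equality for exactly one of them, say $G_0$. Put
\[
B=\sum a_jG_j-\lfloor G\rfloor+G_0,\qquad
N_t=tp^*L+B=K_W+G_0+(t+1)p^*L-\lfloor G\rfloor .
\]
The divisor $B$ is $p$-exceptional, its coefficient along $G_0$ is $0$, and none of its negative components maps onto $F$. So $p_*\cO_W(B)$ is an ideal sheaf which is trivial at a general point of $F$.

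For $t\ge-1$, Theorem \ref{kv} on $W$ and on $G_0$ gives $H^1(W,N_t-G_0)=0$ and $H^i(G_0,N_t)=0$ for $i>0$. In this range $h^0(G_0,N_t)$ therefore equals $\chi(t):=\chi(G_0,N_t)$, a polynomial of degree at most $\dim F=2$. Moreover, if $\chi(t)>0$, then a nonzero section on $G_0$ lifts to $W$ and descends to a section of $tL$ which is not identically zero on $F$.

As $L|_F$ is ample, this forces $\chi(-1)=0$. For $t\gg0$ the sheaf $p_*\cO_W(B)\otimes\cO_X(tL)$ is generated by sections, so $\chi(t)>0$. If $\chi(1)=0$, then $\chi(t)=c(t^2-1)$ with $c>0$, contradicting $\chi(0)\ge0$. Hence $\chi(1)>0$.

\emph{Step 2.} By Step 1, for general $C\in|L|$ the set $\Gamma=C\cap f^{-1}(P)$ has dimension at most $1$. By \eqref{van} it suffices to find, for each $x\in\Gamma$, a section of $L|_C$ not vanishing at $x$.

On each irreducible curve $\Gamma_i\subset\Gamma$ choose a smooth point $x_i\ne x$ of $\Gamma$. Extend a local coordinate of $\Gamma_i$ at $x_i$ to a function on a small neighborhood of $x_i$ in $C$. After shrinking $Y$, its zero locus is closed in $C$ and meets $\Gamma$ only at $x_i$. This defines a line bundle $L_i$ on $C$ with $L_i\cdot\Gamma_j=\delta_{ij}$ and with a section not vanishing at $x$. Since $H^1(C,\cO_C)=0$, the exponential sequence embeds $H^1(C,\cO_C^*)$ in $H^2(\Gamma,\mathbb Z)$. Hence $L|_C\simeq\bigotimes L_i^{\otimes(L\cdot\Gamma_i)}$. The exponents are positive, so the required section exists.
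\end{proof}

\begin{proposition}\label{member}
In the setting $(*)$, put $Z=f(E)$ and fix $P\in Z$. Let $C\in|L|$ be general and $D=f(C)$. Then:
\begin{enumerate}
\item $K_Y+D\sim0$, $Z\subset D$, $\dim Z\le1$, and $D$ is Cartier outside $Z$;
\item $D$ is normal, $C\to D$ is an isomorphism over $D\setminus Z$, and $\dim(C\cap E)\le1$;
\item $D$ has Gorenstein terminal singularities.
\end{enumerate}
\end{proposition}

\begin{proof}
The fibers of $f$ over $Z$ have positive dimension, so they meet $C$, and $\dim Z\le1$. Over $Y\setminus Z$ the map $f$ is an isomorphism. Since $K_X+C\sim0$, this gives (1).

By Theorem \ref{free} and Bertini's theorem, $C$ is Gorenstein terminal and $\dim(C\cap E)\le1$. By \eqref{van}, $\cO_Y\to f_*\cO_C$ is surjective. So $f_*\cO_C=\cO_D$ and $D$ is normal, which gives (2).

By adjunction $K_C\sim0$, hence $K_D\sim0$. Thus $C\to D$ is small and crepant, and (3) follows.
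\end{proof}

We now prove the extension theorem. It makes no reference to $X$.

\begin{theorem}\label{ext}
Let $Y$ be a normal analytic $4$-fold and $D\subset Y$ a prime divisor with Gorenstein terminal singularities such that $K_Y+D$ is Cartier. Let $\cN$ be a reflexive sheaf of rank one on $Y$. Assume that $\cN$ and $\cO_Y(D)$ are invertible outside a closed analytic subset $Z\subset D$ of dimension at most $1$. Then the restriction map
\[
\cN\to\cN_D:=(\cN|_D)^{**}
\]
is surjective.
\end{theorem}

\begin{proof}
The cokernel $\cQ$ is supported in $Z$. Suppose that $\cQ\ne0$. There are a point $P\in\Supp\cQ$ and a function $h\in\fm_{D,P}$ vanishing on $\Supp\cQ$ such that $H=(h=0)$ is Du Val. Indeed, if $\Supp\cQ$ is discrete, this is Theorem \ref{reid}. Otherwise take a point at which $D$ is smooth and $\Supp\cQ$ is a smooth curve, and let $h$ be a suitable coordinate.

A power of $h$ annihilates $\cQ_P\neq0$. We get a contradiction by showing that $h$ acts injectively on $\cQ_P$. So let $\sigma\in(\cN_D)_P$, and assume that $h\sigma=\tau|_D$ for some $\tau\in\cN_P$. We must extend $\sigma$ to $Y$.

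At a general point of $H$, the spaces $H$, $D$, $Y$ are smooth and $\cN$ is invertible. Choose a projective resolution $g\colon W\to Y$, which is an isomorphism over such a point, so that $M=g^*\cN/\text{torsion}$ is invertible and the strict transforms $H'\subset D'$ of $H\subset D$ are smooth. The line bundle $M$ is generated by sections of $\cN$, so it is $g$-nef.

Let $\omega$ be a meromorphic $4$-form generating $\cO_Y(K_Y+D)$. Its residue $\eta$ along $D$ generates $\omega_D$ in codimension one, hence everywhere. We regard forms on $Y$, $D$, $H$ also as meromorphic forms on $W$, $D'$, $H'$. We first show, by a standard argument (cf.\ \cite{E}), that
\begin{equation}\label{pole}
\eta/h\in H^0(D',K_{D'}+H').
\end{equation}
The residue of $\eta/h$ along $H$ generates $\omega_H$, and it is holomorphic on $H'$ because $H$ is Du Val. By Theorem \ref{kv}, $H^1(D',K_{D'})=0$, so it is also the residue of some $\theta\in H^0(D',K_{D'}+H')$. On the normal space $D$ we can write $\theta=u\eta/h$ with $u\in\cO_{D,P}$. Comparing residues gives $u|_H=1$. Thus $u$ is a unit, and \eqref{pole} follows.

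Since $\tau$ defines a section of $M$, \eqref{pole} gives
\[
\sigma\eta=\tau|_{D'}\cdot(\eta/h)\in H^0(D',K_{D'}+H'+M).
\]
This section has no pole along $H'$, because $\sigma$ and $\eta$ are holomorphic at a general point of $H$, where $g$ is an isomorphism. Hence $\sigma\eta\in H^0(D',K_{D'}+M)$.

By Theorem \ref{kv}, $H^1(W,K_W+M)=0$. So $\sigma\eta$ is the residue of some $\Theta\in H^0(W,K_W+D'+M)$. As $g$ is an isomorphism outside a subset of $Y$ of codimension at least $2$ and $\cN$ is reflexive, $\Theta=\tilde\sigma\omega$ for some $\tilde\sigma\in\cN_P$. Taking residues along $D$ gives $\tilde\sigma|_D=\sigma$.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{gen}
In the setting $(*)$, the $\cO_Y$-algebra $\bigoplus_{m\ge0}\cO_Y(mK_Y)$ is generated in degree one.
\end{theorem}

\begin{proof}
The assertion concerns stalks, and it is clear outside $Z=f(E)$, where $K_Y$ is Cartier. Fix $P\in Z$ and take $C$ and $D$ as in Proposition \ref{member}. The ideal $I\subset\cO_{Y,P}$ of $D$ is prime because $D$ is normal. Since $K_Y\sim-D$, the stalk of our algebra is $\bigoplus I^{(m)}$. We must show that $I^{(m)}=I^m$.

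For $m\in\mathbb Z$ put $\cS_m=(\cO_Y(-mD)|_D)^{**}$, and let $S_m$ be its stalk at $P$. Consider the graded rings
\[
S^-=\bigoplus_{m\ge0}S_{-m},\qquad S^+=\bigoplus_{m\ge0}S_m .
\]

\emph{Step 1. $S^-$ is generated over $S_0$ by $S_{-1}$.}
Since $C\to D$ is small, $S_{-m}=H^0(C,mL)$. The set $C\cap f^{-1}(P)$ has dimension at most $1$. By Theorem \ref{free}, two general sections $s_1,s_2$ of $L$ have no common zero on it, hence none on $C$. They give exact sequences
\[
0\to\cO_C((m-1)L)\to\cO_C(mL)^{\oplus2}\to\cO_C((m+1)L)\to0 .
\]
By \eqref{van}, $S_{-m-1}=s_1S_{-m}+s_2S_{-m}$ for all $m\ge1$.

\emph{Step 2. $S^+$ is generated over $S_0$ by $S_1$.}
By Theorem \ref{reid} there is a double cover $\pi\colon(D,P)\to(\CC^3,0)$. Let $\iota$ be its involution. For every Weil divisor $\Delta$ on $(D,P)$, the divisor $\Delta+\iota^*\Delta=\pi^*\pi_*\Delta$ is principal. Hence $\iota^*\cS_{-1}\simeq\cS_1$. Taking reflexive powers, we get an isomorphism of graded rings
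\begin{equation}\label{inv}
S^-\simeq S^+,
\end{equation}
which is $\iota^*$ in degree zero. Now apply Step 1.

\emph{Step 3.}
The restriction maps $\rho_m\colon I^{(m)}\to S_m$ are compatible with products. The kernel of $\rho_m$ consists of the functions vanishing to order greater than $m$ along $D$, so it is $I^{(m+1)}$. By Proposition \ref{member}, Theorem \ref{ext} applies to $\cN=\cO_Y(-D)$ and shows that $\rho_1$ is surjective. By Step 2, $\rho_m(I^m)=S_m$. Therefore $I^{(m)}=I^m+I^{(m+1)}$ for all $m\ge1$, and Proposition \ref{zar} gives $I^{(m)}=I^m$.
\end{proof}

\begin{corollary}
In the setting $(*)$, the morphism
\[
f^+\colon X^+=\Projan\bigoplus_{m\ge0}\cO_Y(mK_Y)\to Y
\]
is the flip of $f$, and $X^+$ is Gorenstein terminal. The same holds for algebraic varieties, with $\Proj$ in place of $\Projan$.
\end{corollary}

\begin{proof}
This is the usual deduction (cf.\ \cite[Lemmas 6.2 and 3.38]{KM2}). By Theorem \ref{gen}, $f^+$ is locally the blow-up of $I$. The ideals $I^m=I^{(m)}$ are integrally closed, so $X^+$ is normal.

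Suppose that $G$ is an $f^+$-exceptional prime divisor. For $m\gg0$ the sheaf $\cO_{X^+}(G)\otimes\cO_{X^+}(m)$ is generated by its direct image, locally over $Y$. This direct image is torsion free, contains the reflexive sheaf $\cO_Y(mK_Y)$, and agrees with it in codimension one, so the two are equal. But $\cO_Y(mK_Y)$ generates only $\cO_{X^+}(m)$, a contradiction. Thus $f^+$ is small, and $\cO_{X^+}(K_{X^+})=\cO_{X^+}(1)$ is invertible and $f^+$-ample.

Let $p\colon W\to X$ and $q\colon W\to X^+$ be a common resolution. The sheaf $q^*\omega_{X^+}$ is generated by forms belonging to $\cO_Y(K_Y)=f_*\omega_X$, so $q^*K_{X^+}\le p^*K_X$. Since $p$ and $q$ have the same exceptional divisors and $X$ is terminal, $X^+$ is terminal.

For algebraic varieties, the surjectivity of $\operatorname{Sym}^m\cO_Y(K_Y)\to\cO_Y(mK_Y)$ can be checked on the associated analytic space. So Theorem \ref{gen} holds for them, and the argument above is unchanged.
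\end{proof}

This completes the proof of the Main Theorem. The construction also determines the dimensions of the exceptional loci, found in \cite[Corollary 2.3]{T}.

\begin{corollary}\label{dim}
Let $P\in f(E)$ and let $C$ be as in Proposition \ref{member}. Then $(f^+)^{-1}(P)\simeq C\cap f^{-1}(P)$. Moreover $\dim f^{-1}(P)=2$ and $\dim(f^+)^{-1}(P)=1$.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{gen} gives $I^m/I^{m+1}\simeq S_m$. Hence $(f^+)^{-1}(P)=\Proj(S^+/\fm_{D,P}S^+)$. By \eqref{inv} this is isomorphic to $\Proj(S^-/\fm_{D,P}S^-)=C\cap f^{-1}(P)$, which has dimension $\dim f^{-1}(P)-1\le1$. If it were finite, then $f^+$ would be an isomorphism near $P$. Then $K_Y$ would be Cartier and $K_X=f^*K_Y$, contradicting the $f$-ampleness of $-K_X$.
\end{proof}

\section{Some examples}

The first example illustrates the construction. The second shows that the terminal hypothesis cannot be dropped from Theorem \ref{ext}.

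\begin{example}[Kawamata's flip \cite{Kaw1}]
Let $Y$ be the variety of $2\times3$ matrices of rank at most $1$, and let $X$ be the total space of $\cO_{\PP^2}(-1)^{\oplus2}$. Take for $C$ the preimage of a coordinate line of $\PP^2$, so that $D$ is the locus where the third column vanishes. Then $D$ is the variety of singular $2\times2$ matrices, which has an ordinary double point, and we can take $\iota$ to be transposition. The ideal $I$ is generated by the two entries of the third column. Its blow-up $X^+$ is the total space of $\cO_{\PP^1}(-1)^{\oplus3}$.
\end{example}

\begin{example}[Gorenstein canonical singularities]
Let $Y$ be the affine cone over $\PP^1\times\PP^2$ polarized by $\cO(1,3)$, and let $D\simeq\CC^3/\mathbb Z_3(1,1,1)$ be the cone over $\{\mathrm{pt}\}\times\PP^2$. Then $K_Y+D\sim0$, and $D$ is Gorenstein canonical but not terminal. For $\cN=\cO_Y(-D)$, the restriction map $\cN\to\cN_D$ is
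\[
\bigoplus_{k\ge0}H^0(\PP^1\times\PP^2,\cO(k-1,3k))\to\bigoplus_{k\ge0}H^0(\PP^2,\cO(3k)).
\]
It misses the summand $k=0$, so the conclusion of Theorem \ref{ext} fails.

The graph $X$ of the projection $Y\dashrightarrow\PP^1$ is a bundle over $\PP^1$ with fiber $D$. Thus $X\to Y$ is a flipping contraction from a Gorenstein canonical $4$-fold. Its exceptional locus is a curve, so Corollary \ref{dim} also fails for canonical singularities.
\end{example}

\begin{thebibliography}{BCHM}

\bibitem[AW]{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. \textbf{72} (1993), 739--755.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CL]{CL} P. Cascini and V. Lazi\'c, \emph{New outlook on the minimal model program, I}, Duke Math. J. \textbf{161} (2012), 2415--2467.

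\bibitem[Co]{Co} A. Corti, \emph{3-fold flips after Shokurov}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[E]{E} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[F]{F} O. Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[HM]{HM} C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type II}, J. Amer. Math. Soc. \textbf{23} (2010), 469--490.

\bibitem[Kac]{Kac} Y. Kachi, \emph{Flips from 4-folds with isolated complete intersection singularities whose downstairs have rational bi-elephants}, arXiv:alg-geom/9606011.

\bibitem[Kaw1]{Kaw1} Y. Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. \textbf{284} (1989), 595--600.

\bibitem[Kaw2]{Kaw2} Y. Kawamata, \emph{Deformations of canonical singularities}, J. Amer. Math. Soc. \textbf{12} (1999), 85--92.

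\bibitem[Kaw3]{Kaw3} Y. Kawamata, \emph{On the extension problem of pluricanonical forms}, Contemp. Math. \textbf{241} (1999), 193--207.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[KM1]{KM1} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[KM2]{KM2} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[N]{N} N. Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

\bibitem[R]{R} M. Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. \textbf{1} (1983), 131--180.

\bibitem[Sh]{Sh} V. V. Shokurov, \emph{Prelimiting flips}, Tr. Mat. Inst. Steklova \textbf{240} (2003), 82--219.

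\bibitem[T]{T} H. Takagi, \emph{The existence of Gorenstein terminal fourfold flips}, arXiv:math/9905067.

\bibitem[ZS]{ZS} O. Zariski and P. Samuel, \emph{Commutative algebra}, Vol. II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
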